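\documentclass[11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Gravitational Lensing and Time Delay by Regularized Janis-Newman-Winicour Naked Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that a small regular core makes the Janis-Newman-Winicour (JNW) singularity transparent, sending each photon to the antipodal point and producing images inside the critical curve. We examine this proposal for general cores that obey the null energy condition and replace the region $r<r_g+\epsilon$. Among static spherical cores, an anti-de Sitter ball uniquely minimizes both the swept angle and the crossing time, and the minimal time diverges as $\pi r_g(r_g/\epsilon)^{\gamma-1/2}$. A bound with the same power of $\epsilon$ holds for signals transmitted by time-dependent cores without symmetry. We also prove the antipodal rule for all static spherical cores whose density and radial pressure are $o(\epsilon^{-1-\gamma})$, and show that this threshold is sharp. Below it, the inner images have universal positions, but their delay grows without limit as the core shrinks.
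\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bending of light near a photon sphere is a direct probe of strong gravity. Around a Schwarzschild black hole, a distant source has infinitely many relativistic images just outside a critical curve, and none inside it \cite{VE00,Bozza}. Since the Event Horizon Telescope resolved this angular scale \cite{EHT19,EHT22}, much effort has gone into finding signatures that separate black holes from horizonless objects with photon spheres.

A standard example of such an object is the Janis-Newman-Winicour (JNW) naked singularity \cite{JNW}, whose lensing and time delays have been studied in Refs.~\cite{Bozza,VE02,VK,Sahu}. Chen, Chen, Wang, Wu and Wu \cite{CCWWW} observed that a photon entering its photon sphere reaches the singularity in a finite coordinate time. They replaced the region $r<r_g+\epsilon$ by a regular core, found that the photon leaves the core at the antipodal point as $\epsilon\to0$, and neglected the part of the ray inside. This \emph{antipodal rule} predicts new images inside the critical curve, and it was later used to compute light curves of orbiting hot spots \cite{Hot}.

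Other treatments of the singularity also work with particular models. The JNW metric has been turned into a wormhole \cite{Pal,BIK}, and matched to collapsing shells with flat or anti-de Sitter (AdS) interiors \cite{Shell}. Recently, Jusufi and Lobo \cite{JL} found very long optical delays in an explicit regularization of the Joshi-Malafarina-Narayan spacetime. In the ultracompact range of that example, light already needs an infinite time to reach the unregularized singularity. Since the true core of a JNW singularity is unknown, two questions arise. Which cores obey the antipodal rule? And does the finite travel time survive the regularization?

In this paper we address both questions for cores satisfying the null energy condition (NEC). We obtain sharp lower bounds on the swept angle and the crossing time of every static spherical core (Result 1), a proof of the antipodal rule up to a sharp density threshold (Result 2), and a lower bound on the crossing time that needs no symmetry (Result 3). The last of these is in the spirit of the time delay theorems of Refs.~\cite{PSW,Olum,GW}, which compare a spacetime with flat or AdS surroundings. Here the only input is the JNW geometry on a single small sphere.

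Section \ref{sec:JNW} collects the properties of the JNW metric and defines the admissible cores. Static spherical cores are treated in Section \ref{sec:static}, and general cores in Section \ref{sec:general}. Section \ref{sec:images} turns to the images inside the critical curve, and Section \ref{sec:con} concludes. We use units with $G=c=1$.

\section{Janis-Newman-Winicour Spacetime}
\label{sec:JNW}

This section records the geometric data on the surface where the singularity is cut out, and then states what is required of the core.

\subsection{Metric}

The JNW solution of the Einstein-massless-scalar equations is
\begin{equation}
ds^2=-A\,dt^2+\frac{dr^2}{A}+R^2d\Omega^2,\qquad
A=\Big(1-\frac{r_g}{r}\Big)^{\gamma},\qquad R^2=\frac{r(r-r_g)}{A},
\label{metric}
\end{equation}
with mass $M=\gamma r_g/2$. We take $1/2<\gamma<1$. Photons move in the effective potential $V=A/R^2$. It vanishes at the singularity $r=r_g$ and increases up to the photon sphere $r_{ps}=(\gamma+1/2)r_g$, where $V=b_c^{-2}$ defines the critical impact parameter. We also use
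\begin{equation}
h=V^{-1/2},\qquad Q=-\tfrac12R^4V'=ARR'-\tfrac12R^2A',
\end{equation}
where a prime is a radial derivative. For the metric (\ref{metric}), $Q=r-r_{ps}$. The energy density and the radial and tangential pressures are
\begin{equation}
\rho=p_r=-p_t=\frac{(1-\gamma^2)r_g^2A}{32\pi r^2(r-r_g)^2}.
\label{rhoJNW}
\end{equation}

Let $\Sigma$ be the timelike tube $r=r_\epsilon\equiv r_g+\epsilon$, and let a subscript $\epsilon$ denote values on it. With $k=R'(r_\epsilon)$, the relevant data are
\begin{equation}
h_\epsilon=r_\epsilon\Big(\frac{r_\epsilon}{\epsilon}\Big)^{\gamma-1/2},\qquad
\kappa\equiv k\sqrt{A_\epsilon}=\frac{(1-\gamma)r_g+2\epsilon}{2\sqrt{r_\epsilon\epsilon}},\qquad
\nu\equiv-\frac{Q_\epsilon}{R_\epsilon\sqrt{A_\epsilon}}=\frac{(2\gamma-1)r_g-2\epsilon}{2\sqrt{r_\epsilon\epsilon}}.
\label{data}
\end{equation}
We assume $\epsilon/r_g<\min\{\gamma-1/2,\,(1-\gamma)^2/4\gamma\}$, so that $\nu>0$, $\kappa>1$ and $h_\epsilon>b_c$. Light travelling along $\Sigma$ needs the time $h_\epsilon$ per radian. This time diverges as $\epsilon\to0$, although the area of $\Sigma$ tends to zero.

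For the outward normal, the extrinsic curvature $K^{\rm out}$ of $\Sigma$ has the eigenvalue $\kappa/R_\epsilon$ in the angular directions and $(\kappa+\nu)/R_\epsilon$ in the time direction. Let $\Pi$ be a spacelike 2-plane tangent to $\Sigma$, whose unit normal $v$ within $\Sigma$ has rapidity $\eta$ relative to the static observers. Then
\begin{equation}
\operatorname{tr}_\Pi K^{\rm out}=\frac{2\kappa-\nu\sinh^2\eta}{R_\epsilon}.
\label{trK}
\end{equation}

\subsection{Regular Core}

A core is a smooth four-dimensional spacetime $\mathcal K$ with boundary $\Sigma$, on which it induces the same metric as the exterior. We call it \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] The time $t$ extends to a smooth function on $\mathcal K$ with timelike gradient, and each slab $t_1\le t\le t_2$ is compact.
\item[(b)] $R_{\mu\nu}X^\mu X^\nu\ge0$ in $\mathcal K$ for every null vector $X$.
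\item[(c)] The thin shell on $\Sigma$, if there is one, obeys the NEC.
\end{enumerate}
Condition (a) expresses that the core is compact and free of singularities at each exterior time, and (b) is the NEC in the core. The surface stress tensor is $8\pi S_{ab}=J_{ab}-g^{\Sigma}_{ab}\operatorname{tr}J$ with $J=K^{\rm in}-K^{\rm out}$ \cite{Israel}. Null vectors project onto the causal vectors of $\Sigma$, so (c) means $S(v,v)\ge0$ for all unit timelike $v$. Since $8\pi S(v,v)=\operatorname{tr}_\Pi J$, it is equivalent to
\begin{equation}
\operatorname{tr}_\Pi K^{\rm in}\ge\operatorname{tr}_\Pi K^{\rm out}\quad\text{for every spacelike plane }\Pi\subset T\Sigma.
\label{junction}
\end{equation}
No sign is imposed on the energy density, because the Misner-Sharp mass $R_\epsilon(1-\kappa^2)/2$ enclosed by $\Sigma$ is negative.

\section{Static Cores}
\label{sec:static}

In this section the core is static and spherically symmetric, with a regular center. We first reduce the NEC to one inequality for the effective potential, and then use it to bound the motion of photons.

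\subsection{Null Geodesics}

The core metric can be written as
\begin{equation}
ds^2=-A\,dt^2+\frac{d\xi^2}{A}+R^2d\Omega^2,\qquad 0\le\xi\le\xi_\epsilon,
\end{equation}
with $A>0$. Primes now denote $d/d\xi$. At the center $R=Q=0$ and $AR'^2=1$. The Einstein equations give
\begin{equation}
8\pi(\rho+p_r)=-\frac{2AR''}{R},\qquad 8\pi(\rho+p_t)=\frac{1-Q'}{R^2}.
\label{einstein}
\end{equation}
The second relation is the link between the NEC and the effective potential that is familiar from the study of light rings \cite{CBH}. Eqn.~(\ref{trK}) holds on the inner side too, with the inner values of $R'$ and $Q$. Hence the core is admissible exactly when
\begin{equation}
R''\le0,\qquad Q'\le1,\qquad R'(\xi_\epsilon)\ge k,\qquad Q(\xi_\epsilon)\ge r_\epsilon-r_{ps}.
\label{NEC}
\end{equation}

It is convenient to introduce the coordinate
\begin{equation}
z=z_0+\int_\xi^{\xi_\epsilon}\frac{d\xi}{R^2},\qquad z_0=\frac{1}{kR_\epsilon}=\frac{1}{\kappa h_\epsilon},
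\end{equation}
which runs from $z_0$ on $\Sigma$ to infinity at the center. The impact parameter $b$ of a photon is conserved across $\Sigma$. For $0<b<h_\epsilon$, the photon turns at the first point $z_t$ where $V=b^{-2}$. The angle it sweeps in the core and the time it spends there are
\begin{equation}
\Delta\varphi(b)=2\int_{z_0}^{z_t}\frac{dz}{\sqrt{b^{-2}-V}},\qquad
T(b)=2\int_{z_0}^{z_t}\frac{dz}{V\sqrt{1-b^2V}}.
\end{equation}
They are related by
\begin{equation}
T=b\,\Delta\varphi+W,\qquad W(b)=2\int_{z_0}^{z_t}\frac{\sqrt{1-b^2V}}{V}\,dz>0.
\label{TW}
\end{equation}
If $z_t$ is a light ring, $\Delta\varphi$ and $T$ are infinite, and the lower bounds below hold trivially.

\subsection{Crossing Time}

Conditions (\ref{NEC}) have three consequences. First, $Q\le\xi$. Second, $R$ is concave with $R(0)=0$, so $R'\ge k>0$ and $\xi\le R/R'$. Third,
\begin{equation}
\Big(\frac{1}{RR'}-z\Big)'=-\frac{R''}{RR'^2}\ge0,
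\end{equation}
and the bracket is nonpositive on $\Sigma$, so $1/(RR')\le z$ throughout the core. Together they give the key inequality
\begin{equation}
\frac{dV}{dz}=\frac{2Q}{R^2}\le\frac{2\xi}{R^2}\le\frac{2}{RR'}\le2z.
\label{key}
\end{equation}
Integrating from $\Sigma$, we find
\begin{equation}
V\le\omega^2+z^2,\qquad \omega^2\equiv V_\epsilon-z_0^2=(\kappa^2-1)z_0^2.
\label{Vbound}
\end{equation}

Equality holds for $R=k\xi$ and $Q=\xi$, in which case $z=1/(kR)$ and the metric is
\begin{equation}
ds^2=-\frac{1}{k^2}\Big(1+\frac{R^2}{\ell^2}\Big)dt^2+\frac{dR^2}{1+R^2/\ell^2}+R^2d\Omega^2,\qquad \ell=\frac{R_\epsilon}{\sqrt{\kappa^2-1}}.
\label{AdS}
\end{equation}
This is a ball in AdS space. It satisfies (\ref{NEC}), and its shell has zero energy density and positive pressure. Its turning point is $\bar z=\sqrt{b^{-2}-\omega^2}$, and the two integrals are elementary:
\begin{align}
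\Delta\varphi_{\min}(b)&=2\arccos\frac{z_0}{\bar z}=2\arctan\Big(\kappa\sqrt{h_\epsilon^2/b^2-1}\Big),\label{phimin}\\
T_{\min}(b)&=\frac{2\kappa h_\epsilon}{\sqrt{\kappa^2-1}}\arctan\sqrt{(\kappa^2-1)(1-b^2/h_\epsilon^2)}.\label{Tmin}
\end{align}
For the second one, an antiderivative is $\omega^{-1}\arctan\big[z/(\omega\sqrt{1-b^2\omega^2-b^2z^2})\big]$.

Now take any admissible core. Eqn.~(\ref{Vbound}) gives $z_t\ge\bar z$, and eqn.~(\ref{key}) gives $b^{-2}-V(z)\le z_t^2-z^2$ for $z\le z_t$. Therefore
\begin{equation}
\Delta\varphi\ge2\int_{z_0}^{z_t}\frac{dz}{\sqrt{z_t^2-z^2}}=2\arccos\frac{z_0}{z_t}\ge\Delta\varphi_{\min}.
\label{comparison}
\end{equation}
The integrand of $W$ is a decreasing function of $V$. By eqn.~(\ref{Vbound}) and $z_t\ge\bar z$, $W$ is at least its AdS value, and eqn.~(\ref{TW}) yields $T\ge T_{\min}$.

If either bound is attained, then (\ref{comparison}) is an equality, and so is every step of (\ref{key}) on $(z_0,z_t)$. The equality $Q=\xi$ at a point forces $Q=\xi$ from that point to the center. Likewise, $\xi=R/R'$ forces $R$ to be linear there. Letting the point approach $\Sigma$, and using $1/(RR')=z_0$ on $\Sigma$, we get $Q=\xi$ and $R=k\xi$ everywhere. We have thus proved the following.

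\medskip\noindent\textbf{Result 1.} \emph{For every admissible static spherical core and every $0<b<h_\epsilon$,}
\begin{equation}
\Delta\varphi(b)\ge\Delta\varphi_{\min}(b),\qquad T(b)\ge T_{\min}(b).
\end{equation}
\emph{Equality in either bound, at a single $b$, occurs only for the AdS core (\ref{AdS}). As $\epsilon\to0$, uniformly for $b\le b_c$,}
\begin{equation}
\Delta\varphi_{\min}=\pi-\mathcal O(b\,\epsilon^{\gamma}),\qquad
T_{\min}=\pi r_g\Big(\frac{r_g}{\epsilon}\Big)^{\gamma-1/2}+\mathcal O(\epsilon^{1-\gamma}).
\label{asym}
\end{equation}
\medskip

The crossing time therefore diverges for every family of such cores. The angle found in Ref.~\cite{CCWWW} is, at leading order, that of a flat interior, $\Delta\varphi=2\arccos(b/h_\epsilon)$. A flat core is not admissible, since $AR'^2=1<\kappa^2$. Its crossing time, $2\sqrt{h_\epsilon^2-b^2}$, nevertheless diverges at the same rate.

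\subsection{Antipodal Rule}

The NEC bounds $\Delta\varphi$ from below. To bound it from above, suppose in addition that
\begin{equation}
8\pi\rho\le\Lambda,\qquad 8\pi p_r\le\Lambda
\label{Lambda}
\end{equation}
in the interior of the core, for some constant $\Lambda>0$. Define
\begin{equation}
\delta=\sqrt{V_\epsilon+2\Lambda/k^2},
\end{equation}
and consider photons with $b\delta\le1/2$. Since $R'\ge k$, we have $z\le1/(kR)$, so eqn.~(\ref{Vbound}) implies
\begin{equation}
V\le V_\epsilon+\frac{1}{k^2R^2}.
\label{VR}
\end{equation}
We split the core at $R_1=\min\{R_\epsilon,(2\Lambda)^{-1/2}\}$.

In the outer part $R\ge R_1$, we have $V\le\delta^2$, and $z$ changes by at most $\delta$. The photon does not turn there, and the angle it sweeps there is at most
\begin{equation}
\frac{2b\delta}{\sqrt{1-b^2\delta^2}}\le\frac{4}{\sqrt3}\,b\delta.
\label{outer}
\end{equation}

In the inner part, put $y=\Lambda R^2\le1/2$. Eqn.~(\ref{VR}) gives $y=h^2\Lambda R^2V\le h^2(yV_\epsilon+\Lambda/k^2)$, and hence
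\begin{equation}
2y\le\min\{1,\delta^2h^2\}.
\label{ybound}
\end{equation}
Let $x$ be the optical radius, $dx=d\xi/A$, and let $F=AR'^2=1-2m/R$. The Einstein equations $dm/dR=4\pi R^2\rho$ and $d\ln A/dR=2(m+4\pi R^3p_r)/(R^2F)$ give
\begin{equation}
F\ge1-\frac y3,\qquad
h_x\equiv\frac{dh}{dx}=\frac{3F-1-8\pi R^2p_r}{2\sqrt F}\ge\frac{3F-1-y}{2\sqrt F}\ge1-y.
\label{hx}
\end{equation}
The last step uses that the preceding fraction increases with $F$. Thus $h$ increases from $0$ to $h_1\equiv h(R_1)\ge1/\delta$, and $1/h_x\le1+2y$. The angle swept in the inner part is
\begin{align}
2\int_b^{h_1}\frac{b\,dh}{h_x\,h\sqrt{h^2-b^2}}
&\le\pi+2\int_b^\infty\frac{\min\{1,\delta^2h^2\}\,b\,dh}{h\sqrt{h^2-b^2}}\nonumber\\
&=\pi+2b\delta\sqrt{1-b^2\delta^2}+2\arcsin(b\delta)\le\pi+\Big(2+\frac{2\pi}{3}\Big)b\delta.
\label{inner}
\end{align}
Adding (\ref{outer}) gives $\Delta\varphi\le\pi+7b\delta$. In the other direction, eqn.~(\ref{phimin}) gives $\pi-\Delta\varphi\le2b/\sqrt{h_\epsilon^2-b^2}\le4b\delta/\sqrt3$.

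The same estimates control differences of crossing times. Since $V>b^{-2}$ for all $z>z_t$, Fubini's theorem applied to eqn.~(\ref{TW}) gives $W(b)=W(0)-\int_0^b\Delta\varphi\,db'$, where $W(0)=T(0)$ is the radial crossing time. Therefore
\begin{equation}
T(b)-T(0)=b\,[\Delta\varphi(b)-\pi]-\int_0^b[\Delta\varphi(b')-\pi]\,db'.
\end{equation}

Magnifications also require the derivative of $\Delta\varphi$. For this we assume that $8\pi|\rho|$, $8\pi|p_r|$ and $8\pi|p_t|$ are all at most $\Lambda$. In the inner part, $F$, $h_x$ and $Q'$ then equal $1+\mathcal O(y)$, by eqns.~(\ref{hx}) and (\ref{einstein}). Differentiating $Q=Ahh_x$ and using $hA_x/A=2(\sqrt F-h_x)$, we obtain
\begin{equation}
hh_{xx}=Q'+h_x^2-2\sqrt F\,h_x=\mathcal O(y).
\end{equation}
Hence $G(h)=1/h_x$ satisfies $dG/dh=\mathcal O(y/h)$. The inner angle equals $2\int_0^{\arccos(b/h_1)}G(b/\cos\psi)\,d\psi$, and its derivative with respect to $b$ is
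\begin{equation}
2\int_b^{h_1}\frac{dG}{dh}\frac{dh}{\sqrt{h^2-b^2}}-\frac{2G(h_1)}{\sqrt{h_1^2-b^2}}.
\end{equation}
Both terms are $\mathcal O(\delta)$. For the first, use eqn.~(\ref{ybound}) and split the integral at $h=1/\delta$. The derivative of the outer angle is $2\int(1-b^2V)^{-3/2}dz=\mathcal O(\delta)$. All implied constants are pure numbers.

\medskip\noindent\textbf{Result 2.} \emph{If an admissible static spherical core satisfies (\ref{Lambda}), then for $0<b\le1/(2\delta)$,}
\begin{equation}
|\Delta\varphi(b)-\pi|\le7b\delta,\qquad |T(b)-T(0)|\le11b^2\delta.
\end{equation}
\emph{If $8\pi\max\{|\rho|,|p_r|,|p_t|\}\le\Lambda$, then also $|d\Delta\varphi/db|\le C\delta$ with an absolute constant $C$.}
\medskip

Since $k^2\simeq\frac14(1-\gamma)^2(r_g/\epsilon)^{1+\gamma}$, the antipodal rule holds as $\epsilon\to0$ whenever
\begin{equation}
r_g^2\Lambda=o\big((r_g/\epsilon)^{1+\gamma}\big).
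\label{threshold}
\end{equation}
The JNW density (\ref{rhoJNW}) on $\Sigma$ grows only as $\epsilon^{\gamma-2}$. Thus the rule holds for all cores whose stresses do not exceed this density, and for them $\delta=\mathcal O(\epsilon^{\gamma-1/2})$. The AdS core is one of them for small $\epsilon$, because the ratio of its $|\rho|$ to the JNW value tends to $3(1-\gamma)/(1+\gamma)<1$.

\subsection{Necessity of the Assumptions}

The threshold (\ref{threshold}) cannot be raised. Fix lengths $m_0$ and $a$ with $0<3m_0<a$. Take $R=k\xi$, so that $z=1/(kR)$, and
\begin{equation}
V=V_0+z^2-w(z),\qquad w(z)=\frac{2m_0z^3}{(1+a^2z^2)^{3/2}},\qquad V_0=\omega^2+w(z_0).
\end{equation}
This is a horizonless Bardeen metric \cite{Bardeen} with a negative cosmological constant. It has a regular center and satisfies $V(z_0)=V_\epsilon$. Direct differentiation gives
\begin{equation}
\xi-Q=\frac{3m_0}{k^2(1+a^2z^2)^{5/2}},\qquad 2z\Big(1-\frac{3m_0}{a}\Big)\le\frac{dV}{dz}<2z.
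\label{slope}
\end{equation}
The first expression increases with $\xi$, and the second shows that $Q>0$. Hence (\ref{NEC}) holds. The stresses are
\begin{equation}
8\pi\rho=-8\pi p_r=-3V_0k^2+\frac{6m_0a^2k^2}{(k^2R^2+a^2)^{5/2}}.
\end{equation}
As $\epsilon\to0$, both $V_0$ and $z_0$ tend to zero. We may then take $\Lambda=6m_0k^2/a^3$, which is an arbitrarily small fixed multiple of $k^2$. The lower bound in (\ref{slope}) justifies dominated convergence, and
\begin{equation}
\Delta\varphi(b)\to2\int_0^{z_t}\frac{dz}{\sqrt{b^{-2}-z^2+w(z)}}>\pi,
\end{equation}
where strictness follows as in (\ref{comparison}) from $dV/dz<2z$. The limit depends on $m_0$ and $a$. At the threshold, a structure of size $a/k\to0$ therefore displaces the images by a finite amount.

The NEC cannot be dropped either. Keep the spatial metric of (\ref{AdS}), but set $A=A_\epsilon$. The stresses are no larger than those of the AdS core, but now $8\pi(\rho+p_t)=-2/\ell^2<0$. Light rays are chords of a hyperbolic ball, so
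\begin{equation}
T(b)\le\frac{2h_\epsilon\operatorname{arcsinh}\sqrt{\kappa^2-1}}{\sqrt{\kappa^2-1}}=\mathcal O\big(\epsilon^{1-\gamma}|\ln\epsilon|\big)\to0.
\end{equation}
Eqn.~(\ref{TW}), which uses no energy condition, then gives $\Delta\varphi\le T/b\to0$, so this core acts as a mirror. The same inequality shows that no static spherical core can combine the antipodal rule with a vanishing crossing time.

\section{Cores without Symmetry}
\label{sec:general}

We now consider any admissible core. It may rotate, evolve in time and have arbitrary topology. The idea is to tilt the slices $t=\text{const}$ of $\Sigma$ as far as possible while keeping them untrapped, and to show that the tilted time cannot decrease along a signal through the core.

\subsection{Untrapped Cuts}

Let $S$ be a spacelike cut of $\Sigma$, with tangent plane $\Pi$, future unit normal $v$ in $\Sigma$, and mean curvature $H=\operatorname{tr}_\Pi\nabla v$. If $n$ is the outward unit normal of $\Sigma$, the null normals $v\pm n$ have, in the core, the expansions $\vartheta_\pm=H\pm\operatorname{tr}_\Pi K^{\rm in}$. By eqn.~(\ref{junction}),
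\begin{equation}
|H|<\operatorname{tr}_\Pi K^{\rm out}\quad\Longrightarrow\quad\vartheta_-<0<\vartheta_+.
\label{untrapped}
\end{equation}
For a graph $t=h_\epsilon f(\theta)+\text{const}$, put $s=\sinh\eta=f_\theta/\sqrt{1-f_\theta^2}$. Then $R_\epsilon H=s_\theta+s\cot\theta$. By eqn.~(\ref{trK}), the hypothesis of (\ref{untrapped}) holds if
\begin{equation}
|s_\theta|+|s\cot\theta|+\nu s^2<2\kappa.
\label{cut}
\end{equation}

We choose the smooth function
\begin{equation}
f(\theta)=c_\epsilon\arccos(\cos\beta\cos\theta),\qquad
\beta=\arcsin\frac{1}{\sqrt\kappa},\qquad
c_\epsilon^2=\frac{2(\kappa-\sqrt\kappa)}{2(\kappa-\sqrt\kappa)+\nu},
\label{f}
\end{equation}
with $c_\epsilon>0$. Writing $D=\sin^2\beta+(1-c_\epsilon^2)\cos^2\beta\sin^2\theta$, we have
\begin{equation}
s=\frac{c_\epsilon\cos\beta\sin\theta}{\sqrt D},\qquad
s_\theta=\frac{c_\epsilon\cos\beta\sin^2\beta\cos\theta}{D^{3/2}}.
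\end{equation}
The first two terms of (\ref{cut}) are each at most $c_\epsilon\sqrt\kappa$. The third is at most $\nu c_\epsilon^2/(1-c_\epsilon^2)=2(\kappa-\sqrt\kappa)$. As $c_\epsilon<1$, (\ref{cut}) holds. Replacing $f$ by $\lambda f$ with $0\le\lambda\le1$ does not increase $|s|$ or $|s_\theta|$, so it holds for all these graphs with a uniform margin.

To localize in time, let $\chi$ be a smooth function of compact support, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Define on $\Sigma$
\begin{equation}
u_\lambda=t-\lambda\,\chi(t/\tau)\,h_\epsilon f(\theta),\qquad 0\le\lambda\le1.
\end{equation}
Each level set of $u_\lambda$ is within $\mathcal O(1/\tau)$, in the $C^2$ norm, of one of the graphs above, uniformly in $\lambda$ and in the level. For all sufficiently large $\tau$, we therefore have $\partial_tu_\lambda>0$, and every level set is spacelike and satisfies (\ref{untrapped}). We fix such a $\tau$.

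\subsection{Causal Curves}

Call $\lambda$ \emph{good} if $u_\lambda(q)\ge u_\lambda(p)$ whenever a future-directed causal curve in $\mathcal K$ runs from $p\in\Sigma$ to $q\in\Sigma$. By condition (a), $\lambda=0$ is good. Since $u_\lambda$ is affine in $\lambda$, the good values form a closed interval $[0,\lambda_*]$. We show in three steps that $\lambda_*<1$ is impossible. The focusing argument in the last two steps is of the type used in topological censorship \cite{CGS} and in the null maximum principle \cite{Galloway}.

\emph{Step 1: an extremal curve.} Suppose $\lambda_*<1$. There are $\lambda_j\downarrow\lambda_*$ and causal curves from $p_j$ to $q_j$ with $u_{\lambda_j}(q_j)<u_{\lambda_j}(p_j)$. Their durations in $t$ are at most $h_\epsilon\max f$, and each has an endpoint where $\chi\ne0$. They thus lie in one compact slab. Parametrized by $t$, they are uniformly Lipschitz in an auxiliary Riemannian metric.

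Extend $u_\lambda$ to a collar of $\Sigma$, constant along the normal geodesics. In a thin enough collar of the slab, its gradient is timelike for every $\lambda$. A causal curve of short duration that starts on $\Sigma$ stays in this collar, and $u_\lambda$ strictly increases along it. The durations of our curves are therefore bounded away from zero.

By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a nonconstant curve $\Gamma$, which is causal \cite{HE}. Put $u=u_{\lambda_*}$. The value of $u$ at the end of $\Gamma$ is at most its value at the start. Since $\lambda_*$ is good, $u$ takes a single value $u_0$ on $\Gamma\cap\Sigma$. By the collar argument, these intersection points are isolated along $\Gamma$. Passing to a segment, we may assume that $\Gamma$ meets $\Sigma$ only at its endpoints $p$ and $q$.

\emph{Step 2: it is a null geodesic without focal points.} The geodesics leaving the level sets of $u$ in the direction $v-n$ fill a neighborhood of $p$ in $\mathcal K$. Let $U$ assign to a point the value of $u$ at the start of its geodesic. Near $q$, define $\tilde U$ in the same way, using the geodesics that arrive on $\Sigma$ in the direction $v+n$. Both functions are smooth, have null level sets, and are nondecreasing along future causal curves. Attaching these geodesics to a causal curve and using that $\lambda_*$ is good, we obtain
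\begin{equation}
U(P)\le\tilde U(\tilde P)\quad\text{if a future causal curve in $\mathcal K$ runs from $P$ near $p$ to $\tilde P$ near $q$.}
\label{order}
\end{equation}
On the initial part of $\Gamma$, monotonicity gives $U\ge u_0$, and (\ref{order}) gives $U\le\tilde U(q)=u_0$. This part is therefore a generator of $\{U=u_0\}$. In the same way, the final part is a generator of $\{\tilde U=u_0\}$.

Choose interior points $P_1$ and $P_2$ on these two parts, and a small spacelike cross-section $Z_1$ of $\{U=u_0\}$ through $P_1$. No timelike curve runs from $Z_1$ to $P_2$, because $U>u_0$ just after its start would contradict (\ref{order}). Now, a causal curve from a spacelike surface to a point can be deformed into a timelike one, unless it is a null geodesic normal to the surface with no focal point before its end \cite{HE,ONeill}. Applying this in the interior of $\mathcal K$, with $P_2$ arbitrarily close to $q$, we conclude that $\Gamma$ is a null geodesic with no focal point before $q$.

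\emph{Step 3: comparison of expansions.} The hypersurface $\{U=u_0\}$ thus continues along $\Gamma$ as a smooth null hypersurface $\mathcal N$. Its expansion is negative at $p$ by (\ref{untrapped}). It stays negative by the Raychaudhuri equation and condition (b). On the other hand, the expansion of $\{\tilde U=u_0\}$ is positive at $q$, and hence at $P_2$ if $P_2$ is close to $q$. Denote the two expansions at $P_2$, both taken with respect to the future null vector $-\nabla\tilde U$, by $\vartheta_{\mathcal N}<0$ and $\tilde\vartheta>0$.

Let $Z_2$ be a small spacelike cross-section of $\mathcal N$ through $P_2$, with mean curvature vector $\vec H$. By (\ref{order}), $\tilde U\ge u_0$ on $Z_2$, with equality at $P_2$. At this minimum,
\begin{equation}
0\le\Delta_{Z_2}\tilde U=\operatorname{tr}_{Z_2}\nabla\nabla\tilde U+\vec H\cdot\nabla\tilde U=-\tilde\vartheta+\vartheta_{\mathcal N}<0,
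\end{equation}
which is a contradiction. Hence $\lambda=1$ is good.

Finally, let a causal curve in the core join two given points $p,q\in\Sigma$ with angular separation $\Theta$. Put the pole $\theta=0$ at $p$, and take $\tau$ so large that $\chi=1$ at both points. Then $t(q)-t(p)\ge h_\epsilon[f(\Theta)-f(0)]$. Since $\cos(\Theta-\beta)\ge\cos\beta\cos\Theta$, eqn.~(\ref{f}) gives $f(\Theta)-f(0)\ge c_\epsilon(\Theta-2\beta)$. Using the data (\ref{data}) for the limit $\epsilon\to0$, we arrive at the following.

\medskip\noindent\textbf{Result 3.} \emph{In any admissible core, a causal curve joining two points of $\Sigma$ with angular separation $\Theta$ takes the time}
\begin{equation}
\Delta t\ge c_\epsilon h_\epsilon\Big(\Theta-2\arcsin\frac{1}{\sqrt\kappa}\Big)
=\Big[\sqrt{2(1-\gamma)}\;\Theta-\mathcal O(\epsilon^{1/4})\Big]\,r_g\Big(\frac{r_g}{\epsilon}\Big)^{\gamma-1/2}.
\label{general}
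\end{equation}
\medskip

The AdS core shows that the power of $\epsilon$ is optimal. For $\Theta=\pi$, the bound differs from the sharp static one by the factor $\sqrt{2(1-\gamma)}$. We have not determined whether this factor can be removed. Result 3 does not constrain light that leaves the core very near its entry point, so a nonspherical core might still reflect promptly.

\section{Images Inside the Critical Curve}
\label{sec:images}

We now apply these results to a distant source and a distant observer, taking the core to be static and spherical unless stated otherwise.

\subsection{Positions and Magnifications}

A ray with $b<b_c$ sweeps the total angle
\begin{equation}
I(b)=\alpha(b)-e(b)+\Delta\varphi(b),\qquad
\alpha(b)=2\int_{r_g}^\infty\frac{b\,dr}{R^2\sqrt{1-b^2V}}.
\end{equation}
Here $\alpha$ is computed in the JNW metric, and $e$ is the contribution of $r_g<r<r_\epsilon$ to it. The lens map of Ref.~\cite{CCWWW} is $\pi+\alpha(b)$. An image appears at $b$ when $I(b)=\Phi$, where $\Phi$ is fixed by the source direction and the number of windings. We consider $\Phi>\pi$.

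The JNW metric gives $2\int_{r_g}^rdr/R^2=A(r)/M$. Since $V\le V_\epsilon$ for $r\le r_\epsilon$, it follows that, whenever $b_c\le h_\epsilon/2$,
\begin{equation}
\frac{d\alpha}{db}\ge\frac1M,\qquad 0\le e\le\frac{2bA_\epsilon}{M},\qquad 0\le\frac{de}{db}\le\frac{2A_\epsilon}{M}.
\end{equation}
Moreover, $\alpha(0)=0$ and $\alpha\to\infty$ as $b\to b_c$. The antipodal rule thus predicts one image for each $\Phi$, at a position $b_*$, and every true image obeys
\begin{equation}
\alpha(b)-\alpha(b_*)=e(b)+\pi-\Delta\varphi(b).
\end{equation}

For any admissible core, Result 1 then gives $b\le b_*[1+\mathcal O(\epsilon^\gamma)]$. In the limit $\epsilon\to0$, the positions predicted in Ref.~\cite{CCWWW} are therefore the outermost ones that the NEC allows.

If the core also satisfies (\ref{Lambda}) with $b_c\delta\le1/2$, then $I(b)$ is continuous and runs from $\pi$ to infinity, so an image exists for each $\Phi$. Result 2 gives
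\begin{equation}
\frac{|b-b_*|}{b}\le7M\delta+2A_\epsilon,
\end{equation}
uniformly in the number of windings. Under the two-sided stress bounds we also have $dI/db=[1+\mathcal O(M\delta+A_\epsilon)]\,d\alpha/db$. For small $M\delta$ and $\epsilon$, the image is then unique. For a source off the optical axis, its magnification is proportional to $b/(\sin\Phi\,dI/db)$, and converges to the antipodal value as $\delta\to0$.

\subsection{Arrival Times}

Every ray from a distant source that is seen inside the critical curve has crossed the core. By Result 1, it has spent at least $T_{\min}(b_c)$ there. After a source turns on, the region inside the critical curve therefore shows none of its light for at least this long.

Below the threshold (\ref{threshold}), Result 2 shows that all inner images acquire the same delay $T(0)$, up to an error that vanishes with $\epsilon$. Their timing relative to one another is that of the antipodal rule. Their timing relative to the outer images, which enters light curves such as those of Ref.~\cite{Hot}, is shifted by $T(0)$.

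To estimate the delay, place $\Sigma$ where the Ricci scalar $16\pi\rho$ reaches $l_P^{-2}$, with $l_P$ the Planck length. Eqns.~(\ref{rhoJNW}) and (\ref{asym}) give
\begin{equation}
T_{\min}\simeq\pi r_g\left(\frac{r_g}{l_P}\sqrt{\frac{2}{1-\gamma^2}}\right)^{\frac{2\gamma-1}{2-\gamma}}.
\label{planck}
\end{equation}
Table \ref{tab} evaluates this formula for the Sgr A* mass used in Ref.~\cite{CCWWW}. The delay exceeds the age of the Universe once $\gamma$ reaches about $0.72$. By Result 3, giving up staticity and spherical symmetry can shorten antipodal transmission by at most the factor $\sqrt{2(1-\gamma)}$.

\begin{table}[h]
\begin{tabular}{cccccc}
\hline
$\gamma$ & 0.6 & 0.7 & 0.72 & 0.8 & 0.9\\
\hline\hline
$T_{\min}$ (yr) & $21$ & $5.4\times10^{8}$ & $2.3\times10^{10}$ & $2.5\times10^{17}$ & $5.4\times10^{27}$\\
\hline
\end{tabular}
\caption{Minimal crossing time (\ref{planck}) for $M=4.31\times10^6M_\odot$, with the core beginning at Planck curvature.}
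\label{tab}
\end{table}

\section{Conclusions}
\label{sec:con}

We have studied lensing by a weakly naked JNW singularity without fixing a model of its core. For static spherical cores obeying the NEC, the antipodal rule of Ref.~\cite{CCWWW} holds whenever the density and radial pressure are $o(\epsilon^{-1-\gamma})$, and it can fail at that order. The finite travel time, however, does not survive the regularization. The fastest such core is an AdS ball, whose crossing time diverges as $\epsilon^{1/2-\gamma}$. Cores without symmetry obey a bound with the same power for transmission through any fixed nonzero angle.

As a result, an infinitesimal static spherical core obeying the NEC leaves the shadow dark for any finite observing time. For a core of finite size, the delay of the inner images gives a lower bound on $\epsilon$. A prompt inner image would point to a large core, to reflection by a nonspherical one, or to a violation of the assumptions (a)--(c).

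Our analysis treats photons as test particles in a classical geometry. In higher-curvature theories, condition (b) concerns the effective stress tensor and may fail. It would be interesting to find the best constant in Result 3, and to extend the bounds to rotating exteriors and to waves of finite frequency.

\end{document}
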